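\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Sq}{\mathcal S_q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

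\title{\bfseries\boldmath The sharpness region for weighted Triebel--Lizorkin\\ Hardy inequalities with $p<q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the two-weight Triebel--Lizorkin Hardy inequality with inner exponent $p$ and outer exponent $q>p$. We determine, up to constant factors and on the whole finite-energy range, the pairs $(a,q)$ for which the power $|x|^{-a}$ generates the best constant. The set of such $a$ always contains a two-sided neighborhood of zero. As $q\to\infty$, its extent on each side has exact order $(\log q)/q$. As $q\downarrow p$, it fills the admissible interval except for end layers of width asymptotic to a multiple of $(q-p)^{1/3}$, and we identify the multiple. The set need not be an interval: in every dimension $d\ge2$ and for every $p>2$, sharpness can return after it has been lost. We also find the exact order of the best constant at both finite-energy endpoints.
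\end{abstract}

\section{Introduction}

For a Hardy inequality built on a difference seminorm with inner exponent $p$ and outer exponent $q$, the scale-invariant power suggests a value for the best constant. Kijaczko~\cite{Kij} showed that this value is correct when $q\le p$ and asked what happens when $p<q$. Cao, Jin, Tang and Zhu~\cite{CJTZ} found that the answer then depends on the weights. The value is correct on an interval containing the zero-constant weight, and it is too large near the ends of the admissible range.

Their paper leaves open where the transition takes place, whether sharpness can return after its first loss, and how large the best constant is near the endpoints \cite[Section~10]{CJTZ}. We locate the transition up to constant factors everywhere, and asymptotically exactly as $q\downarrow p$. We show that sharpness can return, and we prove the missing endpoint bound.

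\subsection{The problem and the sharpness set}

Throughout, $d\ge2$, $0<s<1$, $1<p<q<\infty$ and $-d<\beta<sp$. Following \cite{CJTZ}, put
\[
 \lambda_+=sp-\beta,\qquad \lambda_-=d+\beta,\qquad D=\lambda_--\lambda_+,\qquad
 a=\frac{\alpha+d+q\beta/p-sq}{q}.
\]
Let $H_q(a)$ be the largest constant $H$ such that
\begin{equation}\label{eq:hardy}
 \int_{\R^d}|x|^\alpha\left(\int_{\R^d}\frac{|u(x)-u(y)|^p|y|^\beta}{|x-y|^{d+sp}}\dd y\right)^{q/p}\dd x
 \ge H\int_{\R^d}|u(x)|^q|x|^{\alpha+q\beta/p-sq}\dd x
\end{equation}
for all $u\in C_c^\infty(\R^d\setminus\{0\})$. We call $a$ \emph{admissible} if $-\lambda_+/p<a<\lambda_-/p$. This is the range in which test functions have finite energy. For admissible $a$ one has \cite[Lemma~2.1]{CJTZ}
\begin{equation}\label{eq:J}
 H_q(a)\le J_a^{q/p},\qquad
 J_a=\int_{\R^d}\frac{|1-|z|^{-a}|^p|z|^\beta}{|e_1-z|^{d+sp}}\dd z .
\end{equation}
The \emph{sharpness set} is
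\[
 \Sq=\{a\text{ admissible}: H_q(a)=J_a^{q/p}\}.
\]
It contains $0$, since $J_0=0$.

\subsection{The sharpness region on the whole range}

For admissible $a\ne0$ define
\[
 \Psi(a)=(\lambda_--pa)^3(\lambda_++pa)^3\,\frac{\log(2+1/|a|)}{|a|}.
\]

\begin{theorem}[The sharpness region]\label{thm:region}
There are constants $0<c<C$, depending only on $d,s,p,\beta$, such that for every $q>p$ and every admissible $a\ne0$:
\begin{enumerate}
\item if $q-p\le c\,\Psi(a)$, then $H_q(a)=J_a^{q/p}$;
\item if $q-p\ge C\,\Psi(a)$, then $H_q(a)<J_a^{q/p}$.
\end{enumerate}
\end{theorem}

No condition is placed on the signs of $a$ and $D$. In particular, $0$ is always an interior point of $\Sq$. Also, every compact set of admissible exponents lies in $\Sq$ when $q$ is close to $p$. For such $q$ this covers the unweighted inequality $\alpha=\beta=0$.

\subsection{Asymptotics of the sharpness thresholds}

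At the endpoints, the gap between $c$ and $C$ can be closed. Let $\mathcal W$ be the class of positive, exponentially decaying functions $W$ on $\R$ such that $\log W$ is Lipschitz. Put
\begin{equation}\label{eq:m}
 P_\ell W(x)=\ell\int_0^\infty e^{-\ell r}W(x-r)\dd r,\qquad
 \mathfrak m=\sup_{W\in\mathcal W}
 \frac{\int_\R\bigl(W\log W-P_1W\log P_1W\bigr)}{\int_\R W'^2/W}.
\end{equation}
The absolute constant $\mathfrak m$ satisfies $0<\mathfrak m\le1$; see Section~\ref{sec:scalar}. For an endpoint $a_e\in\{-\lambda_+/p,\lambda_-/p\}$, set
\[
 \mathfrak b(a_e)=\int_{\R^d}\frac{(\log|z|)^2\,|1-|z|^{-a_e}|^{p-2}|z|^{\beta-a_e}}{|e_1-z|^{d+sp}}\dd z,
 \qquad
 \kappa(a_e)=\frac{(p-1)\,\mathfrak b(a_e)}{2\,\mathfrak m\,|\Sph|}.
\]
Both numbers are positive and finite.

\begin{theorem}[The exact transition at the endpoints]\label{thm:exact}
Let $\kappa'<\kappa(a_e)<\kappa''$. For all admissible $a$ with $\eta=p|a-a_e|$ sufficiently small, and all $q>p$,
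\[
 q-p\le\kappa'\eta^3\ \Longrightarrow\ a\in\Sq,\qquad\qquad
 q-p\ge\kappa''\eta^3\ \Longrightarrow\ a\notin\Sq .
\]
\end{theorem}

\begin{corollary}[First and last thresholds]\label{cor:thresholds}
Let $a(q)$ denote either $a_{\mathrm{sh}}=\sup\{b:[0,b]\subset\Sq\}$ or $\sup\Sq$. Then
\[
 a(q)\asymp\frac{\log q}{q}\quad(q\to\infty),\qquad\quad
 \lambda_--p\,a(q)\sim\Bigl(\frac{q-p}{\kappa(\lambda_-/p)}\Bigr)^{1/3}\quad(q\downarrow p).
\]
The corresponding statements hold on the negative side.
\end{corollary}

\subsection{Return to sharpness and the size of the endpoint loss}

In Corollary~\ref{cor:thresholds} the first and last thresholds have the same order at both limits. One might therefore expect that $\Sq$ is always an interval. This is false, and the ratio of the two thresholds is unbounded as $s,\beta,q$ vary.

\begin{theorem}[Return to sharpness]\label{thm:return}
Let $d\ge2$ and $p>2$. There is $a_1\in(0,1)$ with the following property. For each $a\in(0,a_1]$ one can choose $s\in(0,1)$, $q>p$ and $\beta\in(-d,sp)$, with $D>0$, such that
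\[
 a\notin\Sq\qquad\text{and}\qquad 1\in\Sq .
\]
\end{theorem}

\begin{theorem}[Order of the best constant]\label{thm:order}
Fix $d,s,p,q,\beta$ and an endpoint $a_e$. As $a\to a_e$,
\[
 H_q(a)\asymp|a-a_e|^{-sq/(sq+d(q/p-1))}.
\]
\end{theorem}

The upper bound in Theorem~\ref{thm:order} is \cite[Theorem~1.3]{CJTZ}. The lower bound is new.

\subsection{Proof strategy}

Write $u=|x|^{-a}v$. The lower bounds in \cite{CJTZ} start from H\"older's inequality, which amounts to linearizing the outer power at the test function $v$ itself. We linearize at radial averages of $v$. For small $a$, the average is chosen so that the nonlocal first variation becomes an exact derivative. The error is then at most $Cae^{Cqa}$ times a positive remainder, and this produces the logarithm in $\Psi$. Near an endpoint, the inner integral is close to $J_aP_\eta(v^p)$. The averaging lowers the energy by an entropy term of relative size $(q-p)\eta^{-3}$, which competes with a Fisher information.

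For Theorem~\ref{thm:return} we let $s\uparrow1$ and $\beta\uparrow sp$, and we keep the convexity remainder that H\"older's inequality discards. Flattening the power near the origin saves an amount of order $a^p$, while this remainder costs a multiple of $a^{2p-2}$. When $p>2$, the cost overtakes the saving as $a$ grows.

\subsection{Historical context}

For $p=q$, the sharp unweighted constant is due to Frank and Seiringer~\cite{FS}, and the two-weight constant to Dyda and Kijaczko~\cite{DK}. The order $q\le p$ was settled in \cite{Kij}; Jin and Tang~\cite{JT} treat the same order on convex domains.

The closest earlier results are \cite[Theorems~1.1--1.3]{CJTZ}. For $D\ne0$, they give sharpness only when $a$ has the sign of $D$. Their explicit endpoints are at most $|D|/(p+1)$ in absolute value, and equal $|D|/q$ when $q>2p$. For $q\ge2$ an extension of unquantified width is added, and for $D=0$ there is an unquantified two-sided interval. Loss is proved there in unspecified neighborhoods of the endpoints. Theorem~\ref{thm:region} removes the sign restriction, replaces the order $1/q$ by the optimal order $(\log q)/q$, and reaches the whole admissible range as $q\downarrow p$. We do not compute its constants, so for an individual $q$ the explicit intervals of \cite{CJTZ} remain useful.

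We take the cylindrical formulation and the idea of pairing opposite displacements from \cite{CJTZ}. The decomposition \eqref{eq:ground} is a pointwise form of the ground state representation of \cite{FS}; for its convexity see also \cite{BF}. Truncated powers serve as tests in \cite{FS,Kij}. Lemma~\ref{lem:disp} is an estimate of Bourgain--Brezis--Mironescu type~\cite{BBM}. The quotient in \eqref{eq:m} is an analogue, for exponential noise, of the one governed by de Bruijn's identity~\cite{Stam}.

\subsection{Organization}

Section~\ref{sec:cyl} collects notation and elementary facts. Sections~\ref{sec:small} and~\ref{sec:near} prove sharpness for small $a$ and for $q$ near $p$. Section~\ref{sec:loss} constructs tests and completes the proofs of Theorems~\ref{thm:region}, \ref{thm:exact} and~\ref{thm:order}. Section~\ref{sec:return} proves Theorem~\ref{thm:return}, and Section~\ref{sec:questions} lists what remains open.

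\section{The logarithmic cylinder and elementary estimates}\label{sec:cyl}

Unless stated otherwise, $c$ and $C$ depend only on $d,s,p,\beta$. Auxiliary letters introduced after this section are local to the section in which they appear.

\subsection{Cylindrical representation}

Put $S=|\Sph|$, $\rho=q/p$, $J=J_a$ and $\Cyl=\R\times\Sph$. Points of $\Cyl$ are written $X=(\tau,\omega)$ and $Y=(\tau+t,\sigma)$, and $\theta$ is the angle between $\omega$ and $\sigma$. A bar denotes the mean over the sphere. For $u(e^\tau\omega)=e^{-a\tau}v(X)$, set $U=v(X)$, $V=v(Y)$, $\vartheta=e^{-at}$ and
\[
 K=K_t=\frac{e^{Dt/2}}{(2\cosh t-2\cos\theta)^{(d+sp)/2}},\qquad
 k(t)=\int_{\Sph}K\dd\sigma,\qquad
 A(X)=\int_\Cyl K|U-\vartheta V|^p\dd Y .
\]
By \cite[Section~2.3]{CJTZ}, the two integrals in \eqref{eq:hardy} equal $\int_\Cyl A^\rho$ and $\int_\Cyl|v|^q$, and $J=\int_\R k|1-\vartheta|^p\dd t$. In view of \eqref{eq:J}, $a\in\Sq$ if and only if
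\begin{equation}\label{eq:goal}
 \int_\Cyl A^\rho\ge J^\rho\int_\Cyl|v|^q\qquad\text{for every test }v.
\end{equation}
Passing to $|v|$ does not increase $A$. Hence \emph{in all lower bounds $v$ is nonnegative, nonzero, Lipschitz and compactly supported.}

The reflection $\tau\mapsto-\tau$ changes $(a,D)$ into $(-a,-D)$ and exchanges $\lambda_+$ and $\lambda_-$. Since all signs of $D$ are allowed, \emph{we assume from now on that $a>0$}, and we write $\eta=\lambda_--pa$. The formula for $K$ gives
\begin{equation}\label{eq:K}
\begin{aligned}
 &K\asymp(|t|+\theta)^{-d-sp},\quad k(t)\asymp|t|^{-1-sp}&&(|t|\le1),\\
 &K\asymp e^{-\lambda_\pm|t|},\quad K=e^{-\lambda_\pm|t|}\bigl(1+O(e^{-|t|})\bigr)&&(\pm t\ge1).
\end{aligned}
\end{equation}

For radial $v$, Minkowski's inequality gives $\|A^{1/p}\|_q\le C_a\|v\|_{W^{1,q}(\R)}$, as in the proof of \cite[Lemma~2.1]{CJTZ}. By density, any $v\in W^{1,q}(\R)$ may be used to disprove \eqref{eq:goal}. If $v=e^{a\tau-h(\tau)}$, then
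\begin{equation}\label{eq:radial}
 A=v^p\cJ_h,\qquad \cJ_h(\tau)=\int_\R k(t)E\bigl(h(\tau+t)-h(\tau)\bigr)\dd t,\qquad E(x)=|1-e^{-x}|^p .
\end{equation}

\subsection{Scalar remainders}\label{sec:scalar}

For $r>1$ write
\[
 B_r(x,y)=|x|^r-|y|^r-r|y|^{r-2}y(x-y)\ge0,
\]
and for $y\ge0$ write $\cH(y,x)=x^2/(y+|x|)$, with $\cH(0,0)=0$. The function $\cH$ is convex and $1$-Lipschitz in $x$, and $\cH(y,\lambda x)\le\lambda^2\cH(y,x)$ for $\lambda\ge1$. By Cauchy--Schwarz, for an interval $I$ and a constant $M>0$,
\begin{equation}\label{eq:HCS}
 \int_I\cH(M,\xi)\ge\cH\Bigl(|I|M,\int_I|\xi|\Bigr).
\end{equation}
Taylor's formula and convexity give
\begin{equation}\label{eq:B}
 B_p(x,1)\ge c\,\cH(1,x-1)\quad(x\in\R),\qquad
 B_r(x,1)\le(r-1)(x-1)^2\quad(x\ge0,\ r\le2).
\end{equation}

Let $\Lambda(y)=(1+y)\log(1+y)-y$, so that $0<\Lambda(y)\le y^2$ for $y\ne0$. For $W\in\mathcal W$, the function $\phi=P_\ell W$ is the bounded solution of $\phi+\phi'/\ell=W$. Cauchy--Schwarz gives $\phi'^2/\phi\le P_\ell(W'^2/W)$. When $\ell=1$, the numerator in \eqref{eq:m} equals $\int\phi\Lambda(\phi'/\phi)$, because $\int\phi'=\int\phi'\log\phi=0$. Hence $0<\mathfrak m\le1$. By scaling,
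\begin{equation}\label{eq:entropy}
 \int_\R P_\ell W\,\Lambda\Bigl(\frac{W}{P_\ell W}-1\Bigr)\le\frac{\mathfrak m}{\ell^2}\int_\R\frac{W'^2}{W}
 \qquad(W\in\mathcal W,\ \ell>0).
\end{equation}

\subsection{The ground state decomposition}

Define $n(t)=|1-\vartheta|^{p-2}(1-\vartheta)\vartheta$, which has the sign of $t$, and
\begin{gather*}
 \cM w(X)=\int_\Cyl Kn(t)\bigl(w(X)-w(Y)\bigr)\dd y,\qquad \dd y:=\dd Y=\dd t\dd\sigma,\\
 \gamma_\vartheta(x,y)=|x^{1/p}-\vartheta y^{1/p}|^p-|1-\vartheta|^{p-2}(1-\vartheta)(x-\vartheta y).
\end{gather*}
For Lipschitz $w$ with compact support, the first integral converges absolutely and $\int_\Cyl\cM w=0$. With $w=v^p$ we have
\begin{equation}\label{eq:ground}
 A=Jw+\cM w+\Gamma,\qquad \Gamma(X)=\int_\Cyl K\gamma_\vartheta(U^p,V^p)\dd Y .
\end{equation}
The function $y\mapsto\gamma_\vartheta(1,y)$ is $C^1$ on $(0,\infty)$, vanishes together with its derivative at $y=1$, and satisfies
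\begin{equation}\label{eq:gamma2}
 \partial_y^2\gamma_\vartheta(1,y)=\tfrac{p-1}{p}\,\vartheta\,|1-\vartheta y^{1/p}|^{p-2}y^{1/p-2}.
\end{equation}
Being one-homogeneous, $\gamma_\vartheta$ is therefore convex and nonnegative. For admissible $a$ bounded away from zero,
\begin{align}
 \gamma_\vartheta(U^p,V^p)&\ge c\,(U^{p/2}-V^{p/2})^2&&(1\le|t|\le4),\label{eq:coer1}\\
 \gamma_\vartheta(U^p,V^p)&\ge c\,|U-V|^p-C|t|^p\max\{U,V\}^p&&(|t|\le1).\label{eq:coer2}
\end{align}
The first bound follows from \eqref{eq:gamma2} and compactness; it is \cite[Lemma~C.1]{CJTZ}. For the second, the subtracted term in $\gamma_\vartheta$ is at most $C|t|^{p-1}(U+V)^{p-1}(|U-V|+|t|(U+V))$, and Young's inequality applies.

For a function $F$ of $\tau$, write $F_t=F(\cdot+t)$. The spherical mean of \eqref{eq:ground} can be written as
\begin{equation}\label{eq:split}
\begin{gathered}
 \bar A=\bar\Gamma+J^*P_\ell\bar w+(J-J^*)\bar w+\int_\R\nu(t)(\bar w-\bar w_t)\dd t,\\
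 |J-J^*|+\int_\R|\nu(t)|\,|t|\,e^{c_0|t|}\dd t\le C,
\end{gathered}
\end{equation}
in either of two ways. By \eqref{eq:K}, the constants $c_0>0$ and $C$ are uniform in each case.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For $a$ in a compact subset of $(0,\lambda_-/p)$, take $J^*=0$, $\nu=kn$ and any $\ell>0$.
\item For $0<\eta\le\lambda_-/2$, take $J^*=S/\eta$, $\nu=kn+Se^{\eta t}\one_{t<0}$ and $\ell=\eta$.
\end{enumerate}

\section{Sharpness near the zero-constant weight}\label{sec:small}

\begin{proposition}[Sharpness for small exponents]\label{prop:small}
There are $a_*,c_*>0$ such that $a\in\Sq$ whenever $0<a\le a_*$ and $qa\le c_*\log(1/a)$.
\end{proposition}

In this section $a$ is small, so that $J\asymp a^p$. All constants are independent of $a$ and $q$.

\subsection{An adapted radial average}

Consider the probability measure $\dd\mu_X=J^{-1}K|1-\vartheta|^p\dd Y$ and the functions
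\[
 g(X,Y)=\frac{U-\vartheta V}{1-\vartheta},\qquad f(X)=\|g(X,\cdot)\|_{L^p(\mu_X)}=(A/J)^{1/p}.
\]
We must show that $\int_\Cyl f^q\ge\int_\Cyl v^q$. Define
\[
 m(r)=\frac{ae^{-ar}}{J}\int_{t/r>1}k(t)|1-e^{-at}|^{p-1}\dd t,\qquad
 \phi(\tau)=\int_\R m(r)\bar v(\tau+r)\dd r>0 .
\]
Fubini's theorem gives $\int m=1$ and $\int r^4m\le J^{-1}\int t^4k|1-\vartheta|^p\le C$. Since
$\int_0^te^{-ar}(a\bar v-\bar v')(\tau+r)\dd r=\bar v(\tau)-\vartheta\bar v(\tau+t)$, it also gives
\begin{equation}\label{eq:ode}
 \phi-\frac{\phi'}{a}=\overline{\textstyle\int g\dd\mu_X}.
\end{equation}
Put
\[
 Z=f^q+(q-1)\phi^q-q\phi^{q-1}\!\int g\dd\mu_X,\qquad \xi(X)=\int|g-\phi(\tau)|\dd\mu_X .
\]
By \eqref{eq:ode} and $\int\phi^{q-1}\phi'=0$,
\begin{equation}\label{eq:Z}
 \int_\Cyl Z=\int_\Cyl(f^q-\phi^q),\qquad|\phi'|\le a\bar\xi .
\end{equation}
We have two lower bounds for $Z$:
\begin{equation}\label{eq:Zlow}
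 Z\ge B_q(f,\phi),\qquad
 Z\ge\rho\,\phi^{q-p}\int B_p(g,\phi)\dd\mu_X\ge c\,q\,\phi^{q-1}\cH(\phi,\xi).
\end{equation}
The first uses $\int g\dd\mu_X\le f$. The second uses $f^q\ge\phi^q+\rho\phi^{q-p}(f^p-\phi^p)$, then \eqref{eq:B} and Jensen's inequality.

Let $\pi_X$ be the probability measure for which $\int F\dd\pi_X$ is a constant multiple of
\[
 F(X)+\int_{-1}^1(1+m(r))\bar F(\tau+r)\dd r .
\]
The multiple lies in $[1/4,1/3]$, and $\int_\Cyl\int F\dd\pi_X\dd X=\int_\Cyl F$.

\begin{lemma}[Distance from the average]\label{lem:distance}
For every $X$, $\ |v(X)-\phi(\tau)|\le C_1a\int\xi\dd\pi_X$.
\end{lemma}

\begin{proof}
Fix $X$ and put $b(Y)=e^{-at}(v(Y)-\phi(\tau))$. For $X'=(\tau+r,\omega')$,
\begin{equation}\label{eq:bdiff}
 b(X')-b(Y)=(e^{-ar}-e^{-at})\bigl(g(X',Y)-\phi(\tau)\bigr).
\end{equation}
The definition of $\phi$ says that $\int_\Cyl m(r)e^{ar}b(X')\dd X'=0$. Also $\int me^{ar}\dd r\ge c$ by Jensen's inequality. Hence
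\[
 |v(X)-\phi(\tau)|\le C\int_\Cyl m(r)e^{ar}|b(X)-b(X')|\dd X'.
\]

Suppose that $|r|>1$. For $t/r>1$ we have $|1-e^{-at}|\le(1+|t-r|)e^{a|t-r|}|1-e^{-ar}|$. So \eqref{eq:K} gives $m(r)e^{ar}\le CaJ^{-1}K_r|1-e^{-ar}|^{p-1}$. By \eqref{eq:bdiff} for the pair $(X,X')$, this range contributes at most $Ca\,\xi(X)$.

Suppose that $|r|\le1$. Let $b_0$ be the mean of $b$ over the strip $2\le t\le3$, on which $\mu_{X'}$ has density at least $c$. Averaging \eqref{eq:bdiff} over the strip and using \eqref{eq:Z}, we get
\[
 |b(X')-b_0|\le Ca\bigl(\xi(X')+|\phi(\tau+r)-\phi(\tau)|\bigr)\le Ca\Bigl(\xi(X')+\int_{\tau-1}^{\tau+1}\bar\xi\Bigr).
\]
This applies also to $X'=X$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

Fix $\tau$, $r$ and $Y=(\tau+r,\sigma)$. Let
\[
 I=[\tau-|r|-1,\tau+|r|+1],\qquad M=\max_I\phi,\qquad Z_I=\int_I\bar Z .
\]
We claim that
\begin{equation}\label{eq:claim}
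 B_q\bigl(v(Y),\phi(\tau)\bigr)\le Cae^{Cqa}\Bigl(\int Z\dd\pi_Y+|I|^3Z_I\Bigr).
\end{equation}
Assume this, and integrate against $m(r)\dd r\dd\sigma\dd\tau$. The linear term in $B_q$ vanishes by the definition of $\phi$, and $m$ has a bounded fourth moment. Thus
\[
 \int_\Cyl(v^q-\phi^q)\le Cae^{Cqa}\int_\Cyl Z .
\]
For small $a_*$ and $c_*$, the factor $Cae^{Cqa}$ is at most one. Then \eqref{eq:Z} gives $\int v^q\le\int f^q$, as required.

To prove \eqref{eq:claim}, put $\Omega(x)=B_q(M+x,M)$ for $x\ge0$. This function is convex and increasing, and
\begin{equation}\label{eq:Omega}
 cq^2M^{q-2}\min\{x^2,Mx\}\le\Omega(x)\le q^2M^{q-2}e^{qx/M}x^2 .
\end{equation}

\smallskip\noindent\emph{Step 1. Bounds for $\xi$.} On $I\times\Sph$ we have
\begin{align}
 \Omega(\xi/2)&\le Z&&\text{where }\xi>4M,\label{eq:big}\\
 qM^{q-2}\xi^2&\le C\bigl(Z+(1+qa)^2|I|Z_I\bigr)&&\text{where }\xi\le4M.\label{eq:little}
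\end{align}
If $\xi>4M$, then $f\ge\xi-M\ge M+\xi/2$. Hence $Z\ge B_q(f,\phi)\ge B_q(f,M)\ge\Omega(\xi/2)$, which is \eqref{eq:big}.

If $\phi\ge(1-\frac1{2q})M$ throughout $I$, then $\phi^{q-1}\ge M^{q-1}/2$, and \eqref{eq:little} follows from \eqref{eq:Zlow}. Otherwise there is a subinterval $I'$ on which $\phi$ has range exactly $[(1-\frac1{2q})M,M]$. By \eqref{eq:Z}, $\int_{I'}\bar\xi\ge M/(2qa)$. Then \eqref{eq:Zlow} and \eqref{eq:HCS} give
\[
 Z_I\ge cqM^{q-1}\cH\Bigl(|I|M,\frac{M}{2qa}\Bigr)=\frac{cqM^q}{4q^2a^2|I|+2qa},
\]
and \eqref{eq:little} holds again.

\smallskip\noindent\emph{Step 2. Two increments.} Let $\Delta=M-\min_I\phi$ and $\Delta_1=|v(Y)-\phi(\tau+r)|$. Since $\Delta\le\min\{M,a\int_I\bar\xi\}$,
\[
 \Delta^2\le2a^2|I|\int_I\overline{\xi^2\one_{\xi\le4M}}+2aM\int_I\overline{\xi\one_{\xi>4M}} .
\]
By Step~1 and \eqref{eq:Omega},
\begin{equation}\label{eq:Delta}
 q^2M^{q-2}\Delta^2\le Ca(1+qa)^3|I|^3Z_I .
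\end{equation}
The measure $\pi_Y$ is supported in $I\times\Sph$. Lemma~\ref{lem:distance} and Jensen's inequality give $\Omega(\Delta_1)\le\int\Omega(C_1a\xi)\dd\pi_Y$. Where $\xi>4M$, convexity and \eqref{eq:big} bound the integrand by $2C_1aZ$, provided $2C_1a\le1$. Elsewhere we use \eqref{eq:Omega} and \eqref{eq:little}. The result is
\begin{equation}\label{eq:Delta1}
 \Omega(\Delta_1)\le Cae^{Cqa}\Bigl(\int Z\dd\pi_Y+|I|Z_I\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.} Write $x=v(Y)$ and $y=\phi(\tau)$. Note that $M^{q-1}-z^{q-1}\le qM^{q-2}(M-z)$ for $0\le z\le M$. If $x\le M$, apply this with $z=\min\{x,y\}$ to get
\[
 B_q(x,y)\le q|x^{q-1}-y^{q-1}|\,|x-y|\le q^2M^{q-2}\bigl(\Delta+\min\{\Delta_1,M\}\bigr)^2 .
\]
If $x>M$, then $x-M\le\Delta_1$ and
\begin{align*}
 B_q(x,y)&=\Omega(x-M)+B_q(M,y)+q(M^{q-1}-y^{q-1})(x-M)\\
 &\le\Omega(\Delta_1)+q^2M^{q-2}(\Delta^2+\Delta\Delta_1).
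\end{align*}
Here $\Delta\Delta_1\le\Delta^2+\min\{\Delta_1^2,M\Delta_1\}$. In both cases \eqref{eq:Omega} gives $B_q(x,y)\le C\Omega(\Delta_1)+Cq^2M^{q-2}\Delta^2$. Together with \eqref{eq:Delta} and \eqref{eq:Delta1}, this proves \eqref{eq:claim}.\qed

\section{Sharpness when \texorpdfstring{$q$ is close to $p$}{q is close to p}}\label{sec:near}

\begin{proposition}[Sharpness up to the end layer]\label{prop:near}
\leavevmode
\begin{enumerate}
\item Every compact subset of $(0,\lambda_-/p)$ lies in $\Sq$ for all $q$ sufficiently close to $p$.
\item Let $\kappa'<\kappa(\lambda_-/p)$. If $\eta$ is sufficiently small and $q-p\le\kappa'\eta^3$, then $a\in\Sq$.
\end{enumerate}
\end{proposition}

In this section $a$ is bounded away from zero and $w=v^p$. We put $\mu=\frac12\min\{1,sp/d\}$ and assume $\rho-1\le\mu/2$. For $0<\epsilon\le1$, set $\zeta(t)=\frac\epsilon2e^{-\epsilon|t|}$ and $W=\zeta*\bar w$. Then
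\[
 W\in\mathcal W\cap C^2,\qquad |W'|\le\epsilon W,\qquad \bar w=W-\epsilon^{-2}W''.
\]
Unmarked integrals are over $\R$.

\subsection{The cost of radial smoothing}

\begin{lemma}[Smoothing estimates]\label{lem:smooth}
Let $\psi>0$ be bounded with $|\psi'|\le\epsilon\psi/4$, and let $\cD=\int\psi\bar\Gamma$. With constants independent of $\epsilon$ and $\rho$,
\begin{gather}
 \int\psi\frac{W'^2}{W}\le C\cD,\qquad\quad
 \int\psi\frac{(W'_t-W')^2}{W}\le C_R\,\epsilon\,\cD\quad(|t|\le R),\label{eq:fisher}\\
 \int\bigl(\overline{w^\rho}-W^\rho\bigr)\le C(\rho-1)\epsilon^{-2}\int W^{\rho-1}\bar\Gamma .\label{eq:lsi}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=\sqrt w$ and $\Sigma(X)=S^{-1}\int_\Cyl\zeta(t)(z(X)-z(Y))^2\dd Y$. We have
\[
 W'(\tau)=\epsilon\int\zeta(t)\sgn(t)\bigl(\bar w(\tau+t)-W(\tau)\bigr)\dd t .
\]
The triangle and Cauchy--Schwarz inequalities in $L^2(S^{-1}\zeta(t)\dd Y)$ therefore give
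\begin{equation}\label{eq:Sigma}
 (z-\sqrt W)^2\le\Sigma,\qquad W'^2/W\le16\epsilon^2\Sigma .
\end{equation}

Let $Q_j=[j,j+1]\times\Sph$, and denote the integrals of $w,\Gamma,\Sigma$ over $Q_j$ by $w_j,\Gamma_j,\Sigma_j$. Join $Q_j$ to $Q_i$ by a shortest chain of cells whose consecutive indices differ by $2$ or $3$. Applying \eqref{eq:coer1} to each link gives
\[
 \int_{Q_j}\int_{Q_i}(z(X)-z(Y))^2\dd Y\dd X\le C(1+|i-j|)\sum_{|l-j|\le|i-j|+3}\Gamma_l .
\]
Multiply by $\epsilon e^{-\epsilon|i-j|}$ and sum over $i$. With $G(\tau)=\sum_le^{-\epsilon|\tau-l|/2}\Gamma_l$, we obtain
\begin{equation}\label{eq:G}
 \Gamma_j+\Sigma_j\le C\epsilon^{-1}G(j),\qquad\text{while}\qquad\int\psi G\le C\epsilon^{-1}\cD .
\end{equation}
Hence $\int\psi\bar\Sigma\le C\epsilon^{-2}\cD$, and \eqref{eq:Sigma} gives the first bound in \eqref{eq:fisher}. The second follows from
\[
 (W_t'-W')^2(\tau)=\epsilon^4\Bigl(\int_\tau^{\tau+t}(W-\bar w)\Bigr)^2
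 \le2\epsilon^4\int_{\tau-R}^{\tau+R}\bar\Sigma\int_{\tau-R}^{\tau+R}(W+\bar w)
 \le C_R\epsilon^3W(\tau)\int_{\tau-R}^{\tau+R}\bar\Sigma .
\]

For \eqref{eq:lsi}, take $\psi=W^{\rho-1}$. The left side equals
\[
 \int\overline{B_\rho(w,W)}+\rho(\rho-1)\epsilon^{-2}\int\psi W'^2/W,
\]
so only the first term needs an estimate. On $Q_j$, let $W_j^*=\max_{[j,j+1]}W$ and $v_j=(v-(4W_j^*)^{1/p})_+$. Then
\begin{equation}\label{eq:Btrunc}
 B_\rho(w,W)\le C(\rho-1)\psi\bigl(\Sigma+W^{-\mu}v_j^{p(1+\mu)}\bigr).
\end{equation}
Indeed, where $w\le2^{p+2}W_j^*$, this follows from \eqref{eq:B} and \eqref{eq:Sigma}. Elsewhere $v_j\ge v/2$, and we use $B_\rho(x,1)\le x^\rho-x\le C(\rho-1)x^{1+\mu}$ for $x\ge1$.

Where $v_j>0$ we have $w\le4(z-\sqrt W)^2\le4\Sigma$. Apply \eqref{eq:coer2} to the pairs in $Q_j\times Q_j$ at which $v_j$ takes different values. Since $K|t|^p$ is locally integrable, this gives $\|v_j\|^p_{W^{s,p}(Q_j)}\le C(\Gamma_j+\Sigma_j)$. H\"older's inequality and the Sobolev embedding $W^{s,p}(Q_j)\subset L^{p/(1-\mu)}(Q_j)$ now yield
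\[
 \int_{Q_j}v_j^{p(1+\mu)}\le Cw_j^\mu(\Gamma_j+\Sigma_j).
\]
By \eqref{eq:G} and $x^\mu\le1+x$,
\[
 \sum_j\int_{Q_j}\psi W^{-\mu}v_j^{p(1+\mu)}\le C\epsilon^{-1}\int\psi G\Bigl(1+\frac{\bar w}{W}\Bigr).
\]
The function $F=\psi G/W$ satisfies $|F'|\le2\epsilon F$. Hence $F\le C\zeta*F$, and so $\int F\bar w\le C\int FW$. The right side above is thus at most $C\epsilon^{-1}\int\psi G\le C\epsilon^{-2}\cD$. Integrating \eqref{eq:Btrunc} proves \eqref{eq:lsi}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:near}}

We use \eqref{eq:split}, in form (A) for part (i) and in form (B) for part (ii). Let $\epsilon=M\ell$ with $M\ge1$, and assume that $\epsilon\le\min\{1,c_0/2\}$ and $(\rho-1)M\le1/4$. Put
\[
 \phi=P_\ell W,\qquad\psi=\phi^{\rho-1},\qquad\cD=\int\psi\bar\Gamma,\qquad\cI=\int\psi W'^2/W .
\]
Then $|\phi'|\le\epsilon\phi$ and $W=\phi+\phi'/\ell\le(1+M)\phi$. Consequently $|\psi'|\le\ell\psi/4$ and $W^{\rho-1}\le2\psi$. Lemma~\ref{lem:smooth} gives $\cI\le C\cD$.

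\smallskip\noindent\emph{Step 1. A common lower bound.}
Let $T(t)=\int\psi(\bar w-\bar w_t)$. Integration by parts, with $\int\psi\phi'=\int\psi'\phi=0$, gives
\begin{gather*}
 \int\psi P_\ell\bar w=\int\phi^\rho+\epsilon^{-2}\!\int\psi'\phi'\ge\int\phi^\rho,\qquad
 \int\psi\bar w=\int\phi^\rho+\epsilon^{-2}\!\int\psi'W',\\
 T'(t)=\int\psi'(W_t-\phi)+\epsilon^{-2}\!\int\psi''W_t' .
\end{gather*}
We estimate these terms in the norm $\|F\|^2=\int\psi F^2/\phi$. We have
\begin{gather*}
 \|W'\|^2\le(1+M)\cI,\qquad\|\phi'\|^2\le\int\psi P_\ell(W'^2/W)\le2\cI,\\
 \|W_t'\|\le e^{\epsilon|t|}\|W'\|,\qquad\|W_t-\phi\|\le|t|e^{\epsilon|t|}\|W'\|+\ell^{-1}\|\phi'\| .
\end{gather*}
Moreover, $\psi'=(\rho-1)\psi\phi'/\phi$ and $|\psi''|\le2(\rho-1)\epsilon\psi(|W'|+|\phi'|)/\phi$. Hence
\[
 \Bigl|\int\psi'W'\Bigr|\le C_M(\rho-1)\cI,\qquad|T'(t)|\le C_M(\rho-1)\ell^{-1}(1+|t|)e^{\epsilon|t|}\cI .
\]
Since $T(0)=0$, \eqref{eq:split} gives
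\[
 \int\psi(\bar A-J\phi)\ge\bigl(1-C_M(\rho-1)\ell^{-2}\bigr)\cD .
\]
Combine this with the tangent inequality $(A/J)^\rho\ge\phi^\rho+\rho\psi(A/J-\phi)$ and with \eqref{eq:lsi}:
\begin{equation}\label{eq:common}
 \frac JS\int_\Cyl\bigl((A/J)^\rho-w^\rho\bigr)
 \ge\Bigl(1-\frac{C_M(\rho-1)}{\ell^2}-\frac{CJ(\rho-1)}{M^2\ell^2}\Bigr)\cD-J\int(W^\rho-\phi^\rho).
\end{equation}
Here $C$ does not depend on $M$. Put $y=W/\phi-1=\phi'/(\ell\phi)\in(-1,M]$. Since $\int\phi^\rho y=0$,
\begin{equation}\label{eq:drop}
 \int(W^\rho-\phi^\rho)=\int\phi^\rho B_\rho(1+y,1).
\end{equation}

\smallskip\noindent\emph{Step 2. Part \textup{(i)}.}
Take $M=1$ and fix $\ell$. By \eqref{eq:B}, the quantity \eqref{eq:drop} is at most $(\rho-1)\ell^{-2}\|\phi'\|^2$. Since $J$ is bounded, the right side of \eqref{eq:common} is at least $(1-C(\rho-1))\cD$. This is nonnegative for $\rho$ near one.

\smallskip\noindent\emph{Step 3. Part \textup{(ii)}.}
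Fix $M$, take $\ell=\eta$, and let $\eta\to0$ with $p(\rho-1)\le\kappa'\eta^3$. All $o(1)$ terms below are uniform in $v$ and $\rho$. Comparing second derivatives gives
\[
 B_\rho(1+y,1)\le\rho(1+M)^{\rho-1}(\rho-1)\Lambda(y).
\]
Also $\phi^\rho+(\phi^\rho)'/(\rho\eta)=\psi W$, so $\phi^\rho=P_{\rho\eta}(\psi W)$. Applying \eqref{eq:entropy} to $\psi W$ yields
\begin{equation}\label{eq:gain}
 \int(W^\rho-\phi^\rho)\le(1+o(1))\frac{(\rho-1)\mathfrak m}{\eta^2}\int\frac{(\psi W)'^2}{\psi W}
 =(1+o(1))\frac{(\rho-1)\mathfrak m}{\eta^2}\,\cI .
\end{equation}

Next, the convexity of $\gamma_\vartheta$ gives $\int k(t)\gamma_\vartheta(W,W_t)\dd t\le\zeta*\bar\Gamma$. Also $\zeta*\psi\le(1+o(1))\psi$, because $|\psi'|\le(\rho-1)\epsilon\psi$. For $1/R\le|t|\le R$ we have $W_t/W\to1$ uniformly. So \eqref{eq:gamma2} and \eqref{eq:fisher} give
\[
 \int\psi\,\gamma_\vartheta(W,W_t)\dd\tau=\tfrac{p-1}{2p}\,\vartheta|1-\vartheta|^{p-2}t^2\,\cI+o(1)\cD .
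\]
Integrate against $k(t)\dd t$ over this range, and then let $R\to\infty$. At $a=\lambda_-/p$, the integral $\int k\,t^2\vartheta|1-\vartheta|^{p-2}\dd t$ equals $\mathfrak b=\mathfrak b(\lambda_-/p)$. Therefore
\begin{equation}\label{eq:cost}
 \tfrac{p-1}{2p}\,\mathfrak b\,\cI\le(1+o(1))\cD .
\end{equation}
Since $J\sim S/\eta$, \eqref{eq:gain} and \eqref{eq:cost} show that the right side of \eqref{eq:common} is at least
\[
 \Bigl(1-\frac{\kappa'}{\kappa(\lambda_-/p)}-\frac{C}{M^2}-o(1)\Bigr)\cD .
\]
Choose $M$ large and then $\eta$ small.\qed

\section{Loss of sharpness and the thresholds}\label{sec:loss}

\subsection{Slow profiles near an endpoint}

\begin{proposition}[Loss in the end layer]\label{prop:lossend}
Let $\kappa''>\kappa(\lambda_-/p)$. If $\eta$ is sufficiently small, then $a\notin\Sq$ for every $q\ge p+\kappa''\eta^3$.
\end{proposition}

\begin{proof}
Write $\mathcal N[W]$ for the numerator in \eqref{eq:m}. By the definition of $\kappa$, we can choose $W\in\mathcal W$ with
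\begin{equation}\label{eq:choice}
 \kappa''\mathcal N[W]>\frac{(p-1)\mathfrak b}{2S}\int_\R\frac{W'^2}{W},\qquad\mathfrak b=\mathfrak b(\lambda_-/p).
\end{equation}
Take $v(\tau)^p=W(\eta\tau)$, and regard $A$ and $\Gamma$ as functions of $x=\eta\tau$. Constants may depend on $W$. Since $\log W$ is Lipschitz, \eqref{eq:gamma2} gives, for small $\eta$,
\[
 \gamma_\vartheta\bigl(W(x),W(x+\eta t)\bigr)\le C\eta^2t^2e^{C\eta|t|}\vartheta|1-\vartheta|^{p-2}W(x).
\]
Hence $\Gamma\le C\eta^2W$, and by dominated convergence $\eta^{-2}\Gamma\to\frac{p-1}{2p}\mathfrak bW'^2/W$ almost everywhere. Since $W\le CP_1W$, form (B) of \eqref{eq:split} gives $A/J=(1+O(\eta))P_1W$ uniformly.

Put
\[
 \Theta_\eta(\rho)=\int_\R\bigl((A/J)^\rho-W^\rho\bigr)\dd x,\qquad
 \Theta_0(\rho)=\int_\R\bigl((P_1W)^\rho-W^\rho\bigr)\dd x .
\]
Then $\Theta_\eta\to\Theta_0$ in $C^1$ on compact subsets of $[1,\infty)$. We have $\Theta_0'(1)=-\mathcal N[W]$, and $\Theta_0(\rho)<0$ for $\rho>1$ by Jensen's inequality. Integrating \eqref{eq:ground} gives
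\[
 \Theta_\eta(1)=\frac1J\int_\R\Gamma\dd x=(1+o(1))\,\eta^3\,\frac{(p-1)\mathfrak b}{2pS}\int_\R\frac{W'^2}{W}.
\]
By \eqref{eq:choice}, there is $\rho_1>1$ such that $\Theta_\eta<0$ on $[1+\kappa''\eta^3/p,\rho_1]$ for all small $\eta$. Since $\max P_1W<\max W$ and $\int A/J$ stays bounded, there is also $\rho_2$ such that $\Theta_\eta<0$ on $[\rho_2,\infty)$ for all small $\eta$. Uniform convergence covers $[\rho_1,\rho_2]$.
\end{proof}

\subsection{A truncated power with an overshoot}

\begin{proposition}[Loss for large $q$]\label{prop:losslarge}
For each $a^*<\lambda_-/p$ there is $C$ such that $a\notin\Sq$ whenever $0<a\le a^*$ and $qa\ge C\log(2+1/a)$.
\end{proposition}

\begin{proof}
Constants may depend on $a^*$, but not on $a$ or $q$. We have $J\asymp a^p$. Let $h$ be continuous, with $h=0$ on $(-\infty,0]$, $h'=a(1+\epsilon)$ on $(0,1)$, and $h'=a$ on $(1,\infty)$. We claim that for a small fixed $\epsilon\in(0,1)$,
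\begin{equation}\label{eq:sub}
 \cJ_h\le J\ \text{ on }\R,\qquad \cJ_h\le(1-c)J\ \text{ on }(-\infty,2].
\end{equation}
Write $\Delta=h(\tau+t)-h(\tau)$. It has the sign of $t$ or vanishes, and $|\Delta|\le a(1+\epsilon)|t|$.

If $\tau\le2$ and $-5\le t\le-4$, then $|\Delta|\le3a$. Since $E(-4a)-E(-3a)\ge a^p$, we get
\[
 \cJ_h(\tau)\le J_{a(1+\epsilon)}-ca^p\le J+(C\epsilon-c)a^p .
\]
Now let $\tau>2$. Then $\Delta=at$ for $t\ge1-\tau$, and $|\Delta|\le a\min\{|t|,\tau\}+a\epsilon$ for $t<1-\tau$. Put $b=a|E'(-a(\tau+1))|$, and recall that $E$ is convex on $(-\infty,0]$. The difference $E(\Delta)-E(at)$ can be positive only for $-\tau-1<t<1-\tau$, where it is at most $\epsilon b$. It is at most $-b$ for $-\tau-3<t<-\tau-2$. By \eqref{eq:K}, the values of $k$ on these two intervals are comparable. This proves \eqref{eq:sub}.

Take $v=e^{a\tau-(1+\delta)h}$ with $\delta>0$ small. Differentiation in $\delta$ gives $\cJ_{(1+\delta)h}\le\cJ_h+C\delta J$. Moreover, $v^q=e^{qa\tau}$ for $\tau<0$, and $v^q\le e^{-qa\epsilon}e^{-qa\delta\tau}$ for $\tau>1$. By \eqref{eq:radial} and \eqref{eq:sub},
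\[
 \int_\R\bigl((A/J)^\rho-v^q\bigr)\le-\frac{c}{2qa}+e^{-qa\epsilon}\frac{(1+C\delta)^\rho-1}{qa\delta}
 \ \xrightarrow[\delta\to0]{}\ \frac{C\rho e^{-qa\epsilon}-c/2}{qa}.
\]
Since $\rho e^{-qa\epsilon}\le Ca^{-1}e^{-qa\epsilon/2}$, the limit is negative under the stated hypothesis.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:region} and~\ref{thm:exact} and Corollary~\ref{cor:thresholds}}

Theorem~\ref{thm:exact} consists of Propositions~\ref{prop:near}(ii) and~\ref{prop:lossend}. It implies Theorem~\ref{thm:region} for $a^*\le a<\lambda_-/p$, with some fixed $a^*$, because $\Psi(a)\asymp\eta^3$ there. On $(0,a^*]$ we have $\Psi(a)\asymp a^{-1}\log(2+1/a)$. In this range, part (ii) follows from Proposition~\ref{prop:losslarge}. Part (i) follows from Proposition~\ref{prop:small} for small $a$, and from Proposition~\ref{prop:near}(i) on the remaining compact interval.

For large $q$, Theorem~\ref{thm:region} gives $a\in\Sq$ when $0\le a\le c(\log q)/q$, and $a\notin\Sq$ when $a\ge C(\log q)/q$. As $q\downarrow p$, it shows that $\Sq$ eventually contains any given interval $[0,a^*]$. Theorem~\ref{thm:exact} then confines both thresholds to the range $\kappa'\eta^3\le q-p\le\kappa''\eta^3$. This proves Corollary~\ref{cor:thresholds}.\qed

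\subsection{Proof of Theorem~\ref{thm:order}}

We prove the lower bound. Here constants may depend on $q$. Let $\eta$ be small, $w=v^p$, $Q_j=[j,j+1]\times\Sph$ and $w_j=\int_{Q_j}w$. For $X\in Q_i$, integrate $\vartheta^pV^p\le2^p(|U-\vartheta V|^p+U^p)$ against $K$ over $t\le-1$. This gives
\[
 \sum_{j\le i-2}e^{-\eta(i-j)}w_j\le C\bigl(A(X)+w(X)\bigr).
\]
Raise this to the power $\rho$, use $(\sum x_j)^\rho\ge\sum x_j^\rho$, integrate over $Q_i$ and sum over $i$. We get
\[
 \sum_jw_j^\rho\le C\eta\int_\Cyl(A^\rho+w^\rho).
\]
For $0<r<1$, let $w^{(r)}(X)$ be the mean of $w$ over the ball of radius $r$ about $X$. By \eqref{eq:K}, $w\le Cr^{sp}A+Cw^{(r)}$. Also
$\int_{Q_j}(w^{(r)})^\rho\le Cr^{-d(\rho-1)}(w_{j-1}+w_j+w_{j+1})^\rho$. Therefore
\[
 \int_\Cyl w^\rho\le C\bigl(r^{sq}+\eta r^{-d(\rho-1)}\bigr)\int_\Cyl(A^\rho+w^\rho).
\]
Choose $r=\eta^{1/(sq+d(\rho-1))}$ and absorb the term $\int w^\rho$ on the left.\qed

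\section{Return to sharpness}\label{sec:return}

Let $p>2$. Given $L,N\ge1$, we let $\delta\downarrow0$ and set
\begin{equation}\label{eq:regime}
 s=1-\delta/p,\qquad q=N\delta^{-1/2},\qquad \beta=sp-Lq\delta^2 .
\end{equation}
Then $\lambda_+=Lq\delta^2$, $q\delta\to0$, and both $\lambda_-$ and $D$ tend to $d+p$. In particular, every $a\in(0,1]$ is admissible, and $D>p+1$ for small $\delta$.

In this section $c$ and $C$ depend only on $d$ and $p$; the bounds \eqref{eq:K} hold with such constants. The terms $o(1)$ and $O(\cdot)$ may depend on $a,L,N$, but not on the test function. For fixed $a\in(0,1]$, \eqref{eq:K} gives $J=S/\lambda_++O(1/\delta)$. Hence, for small $\delta$,
\begin{equation}\label{eq:rhoJ}
 cL(q\delta)^2\le\rho/J\le CL(q\delta)^2 .
\end{equation}

\begin{proposition}[Loss at a small exponent]\label{prop:gap}
There is $c_1=c_1(d,p)>0$ with the following property. If $0<a\le1$ and $(Na)^{-2}+La^{p-2}\le c_1$, then $a\notin\Sq$ for all small $\delta$.
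\end{proposition}

\begin{proposition}[Sharpness at $a=1$]\label{prop:one}
There is $L_0=L_0(d,p)\ge1$ with the following property. If $L\ge L_0$ and $N\ge1$, then $1\in\Sq$ for all small $\delta$.
\end{proposition}

These two propositions imply Theorem~\ref{thm:return}. Take $L=L_0$, and choose $a_1<1$ with $L_0a_1^{p-2}\le c_1/2$; this is possible because $p>2$. Given $a\le a_1$, take $N$ large and then $\delta$ small.

\subsection{Proof of Proposition~\ref{prop:gap}}

Let $\chi(\tau)=-\tau-1/\tau$ and $\tau_q=(1+qa)^{-1/2}$. Put $h=a\tau-\chi/q$ for $\tau\ge\tau_q$, and $h=h(\tau_q)$ for $\tau\le\tau_q$. Then $0\le h'\le a+1/q$. The test $v=e^{a\tau-h}$ belongs to $W^{1,q}(\R)$, and $v^q=e^\chi$ on $[\tau_q,\infty)$. We show that
\[
 \Theta=\frac J\rho\int_\R v^q\bigl((\cJ_h/J)^\rho-1\bigr)\dd\tau
\]
is negative. Let $\tau_*=q^{-1/10}$. Everywhere $\cJ_h\le J_{a+1/q}\le J+O(1/(q\delta))$, so $(\cJ_h/J)^\rho\le2$ by \eqref{eq:rhoJ}. Since $\int_{-\infty}^{\tau_*}v^q\le2e^{-1/\tau_*}$, the range $\tau\le\tau_*$ contributes at most $o(1)$ to $\Theta$.

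Let $\tau\ge\tau_*$, and put $j(b)=\int_{|t|\le\tau_*/2}k(t)E(bt)\dd t$. For $b\in[a/2,2a]$ and $i\le3$ we have $|j^{(i)}(b)|\le Ca^{p-i}/\delta$. On $[\tau_*/2,\infty)$ we have $\chi'=O(q^{1/5})$ and $\chi''=O(q^{3/10})$. Thus, for $|t|\le\tau_*/2$,
\[
 h(\tau+t)-h(\tau)=\bigl(a-\chi'(\tau)/q\bigr)t+O(q^{-7/10}t^2).
\]
These $t$ contribute $j(a-\chi'/q)-j(a)+o(1)$ to $\cJ_h-J$.

For the remaining $t$ we use $h'\le a+1/q$; they contribute at most $O(q^{-1}\log q)$. If $\tau\le2$, the range $-5\le t\le-4$ saves a further $ca^p$, as in the proof of \eqref{eq:sub}. Expand $j$ to second order and recall that $q^2\delta=N^2$. Uniformly for $\tau\ge\tau_*$, we get
\[
 \cJ_h-J\le b:=-\frac{j'(a)}{q}\chi'+\frac{Ca^{p-2}}{N^2}\chi'^2-ca^p\one_{\tau\le2}+o(1).
\]
By \eqref{eq:rhoJ}, $\rho b/J\to0$ uniformly. Since $e^x-1\le x+x^2$ for $x\le1$,
\[
 \Theta\le\int_{\tau_*}^\infty e^\chi\Bigl(b+\frac\rho Jb^2\Bigr)\dd\tau+o(1).
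\]
The first term of $b$ integrates to $j'(a)e^{\chi(\tau_*)}/q=o(1)$. Also
$(\rho/J)b^2\le CLa^{2p-2}\chi'^2+o(1)(1+\chi'^4)$, and all powers of $\chi'$ are integrable against $e^\chi$. Therefore
\[
 \limsup_{\delta\to0}\Theta\le a^p\bigl(C(Na)^{-2}+CLa^{p-2}-c\bigr),
\]
which is negative if $c_1$ is small.\qed

\subsection{A reference energy at short displacements}

From now on $a=1$, $w=v^q$ and $f=v^{q/2}$. Define
\[
 \cQ=\delta\iint_{|t|\le1}K|t|^{p-2}(f(X)-f(Y))^2\dd Y\dd X .
\]
Let $\mathcal T(t,\theta)$ be the integral over $X\in\Cyl$ of the mean of $(f(X)-f(\tau+t,\sigma))^2$ over all $\sigma$ at angle $\theta$ from $\omega$.

\begin{lemma}[Control of displacements]\label{lem:disp}
For small $\delta$ and $r=|t|+\theta$, we have $\mathcal T(t,\theta)\le C(r^{3/2}+r^2)\cQ$.
\end{lemma}

\begin{proof}
Use the Fourier transform in $\tau$, with frequency $\xi$, and spherical harmonics of degree $j$. The form $\mathcal T$ has multiplier $2(1-\cos(\xi t)\mathsf p_j(\cos\theta))$, where $\mathsf p_j$ is the Gegenbauer polynomial normalized by $\mathsf p_j(1)=1$. The function $\mathsf p_j(\cos\theta)$ is a convex combination $\sum_{i\le j}c_i\cos i\theta$ \cite[(4.9.19)]{Sz}, and $\sum c_ii^2=\mathsf p_j'(1)=j(j+d-2)/(d-1)$.

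Put $\varrho=|\xi|+j$. The multiplier is then at most $C\min\{1,r^2\varrho^2\}$. It is at least $c\theta^2\varrho^2$ when $\theta\le t\le2\theta$ and $\theta\le\theta_0=\frac12\min\{1,1/\varrho\}$. By \eqref{eq:K}, the multiplier of $\cQ$ is therefore at least
\[
 c\,\delta\varrho^2\int_0^{\theta_0}\theta^{\delta-1}\dd\theta\ge c\min\{\varrho^2,\varrho^{3/2}\}.
\]
Finally, $\min\{1,r^2\varrho^2\}\le(r^{3/2}+r^2)\min\{\varrho^2,\varrho^{3/2}\}$.
\end{proof}

We shall use the lemma together with the following consequence of \eqref{eq:K}:
\begin{equation}\label{eq:moment}
 \int_\Cyl K|n(t)|(1+|t|)(r^{3/2}+r^2)\dd Y\le C .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:one}}

\noindent\emph{Step 1. Two positive remainders.}
Put
\[
 b=v^{q-p}A-Jw,\qquad G=U^{q-p}B_p\bigl(U-\vartheta V,(1-\vartheta)U\bigr).
\]
Expanding the definitions gives
\begin{equation}\label{eq:b}
 b=\rho^{-1}\cM w+\int_\Cyl K\bigl(G+\rho^{-1}n(t)B_q(V,U)\bigr)\dd Y .
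\end{equation}
Since $p\ge2$, we have $B_p(x,y)\ge c|y|^{p-2}(x-y)^2$. Hence
\begin{equation}\label{eq:Glow}
 G\ge c|1-\vartheta|^{p-2}\vartheta^2U^{q-2}(U-V)^2 .
\end{equation}
If $U\ge V$, then $U^{q/2-1}(U-V)\ge\frac2q(f(X)-f(Y))$. As $K_t\asymp K_{-t}$ for $|t|\le1$, it follows that
\begin{equation}\label{eq:GQ}
 \cG:=\iint KG\dd Y\dd X\ge cN^{-2}\cQ .
\end{equation}

For $\rho\ge2$, the second derivative of $x\mapsto B_\rho(1+x,1)$ is at least $c\rho^2$ on $|x|\le1/\rho$. By convexity, $B_\rho(1+x,1)\ge c\,\cH(1,\rho x)$ for all $x\ge-1$. Where $v>0$, this and \eqref{eq:rhoJ} give
\[
 \frac{A^\rho-J^\rho w}{\rho J^{\rho-1}}=b+\frac{Jw}{\rho}B_\rho\Bigl(1+\frac{b}{Jw},1\Bigr)
 \ge b+c\,\cH(Jw/\rho,b)\ge b+cL\,\cH(w,q\delta b),
\]
once $Lq\delta\le1$. Where $v=0$ we have $b=0$. Thus
\begin{equation}\label{eq:deficit}
 \frac{1}{\rho J^{\rho-1}}\int_\Cyl(A^\rho-J^\rho w)\ge\int_\Cyl b+cL\mathcal Y,\qquad
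 \mathcal Y=\int_\Cyl\cH(w,q\delta b).
\end{equation}

We also need two scalar bounds. With $x=(V/U)^{q/2}$ we have $B_q(V,U)\le U^q(x^2-1-2\log x)$, and $B_q(V,U)\le qU^q$ if $V\le U$. Hence
\begin{equation}\label{eq:Bq}
 B_q(V,U)\le\begin{cases}2\,(U^{q/2}-V^{q/2})^2&\text{if }V\ge U,\\ Cq\,(U^{q/2}-V^{q/2})^2&\text{in all cases.}\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 2. Reduction to radial increments.}
We claim that
\begin{equation}\label{eq:pair}
 \int_\Cyl b\ge\bigl(\tfrac12-o(1)\bigr)\cG-C\mathcal R,\qquad
 \mathcal R=\int_0^\infty\frac{e^{-t}}{t}\,\mathcal T(2t,0)\dd t .
\end{equation}
Integrate \eqref{eq:b}; the term $\cM w$ drops out. We pair two displacements that have the same inner point $Y=(\tau,\sigma)$ and the same outer direction $\omega$. For $t>0$, let $U_1=v(\tau-t,\omega)$, $U_2=v(\tau+t,\omega)$ and $\nu_\pm=K_{\pm t}|n(\pm t)|$. Then
\begin{equation}\label{eq:nu}
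 \nu_-=e^{-(D-p-1)t}\nu_+\le\nu_+ .
\end{equation}
At the displacement $-t$ we have $|1-\vartheta|^{p-2}\vartheta^2\ge|n(-t)|/t$. So, by \eqref{eq:Glow}, $\int b-\frac12\cG$ is at least the integral of $\nu_-\Xi$ over $t>0$, $\omega$ and $Y$, where
\[
 \Xi=\rho^{-1}\bigl(B_q(V,U_1)-B_q(V,U_2)\bigr)+ct^{-1}U_2^{q-2}(U_2-V)^2 .
\]

If $V\ge U_2$, then $\Xi\ge-2\rho^{-1}(U_2^{q/2}-V^{q/2})^2$ by \eqref{eq:Bq}. By Lemma~\ref{lem:disp}, \eqref{eq:moment} and \eqref{eq:GQ}, these points cost at most $C\cQ/q=o(1)\cG$.

Suppose that $V<U_2$. The function $x\mapsto B_q(V,x^{1/q})=V^q+(q-1)x-qVx^{1-1/q}$ is convex. Its derivative at $U_2^q$ is $(q-1)(1-V/U_2)>0$. Therefore
\[
 B_q(V,U_2)-B_q(V,U_1)\le2q\,U_2^{q/2-1}(U_2-V)\,|U_2^{q/2}-U_1^{q/2}| .
\]
Young's inequality gives $\Xi\ge-Ct(U_2^{q/2}-U_1^{q/2})^2$. Since $t\,k(-t)|n(-t)|\le Ce^{-t}/t$, this proves \eqref{eq:pair}.

\smallskip\noindent\emph{Step 3. The outer remainder controls radial increments.}
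We claim that
\begin{equation}\label{eq:RY}
 \mathcal R\le C\mathcal Y+o(1)\cG .
\end{equation}
By \eqref{eq:b}, \eqref{eq:Bq}, Lemma~\ref{lem:disp} and \eqref{eq:moment},
\[
 \|q\delta b-p\delta\cM w\|_{L^1(\Cyl)}\le q\delta(\cG+C\cQ)=o(1)\cG .
\]
Since $\cH(w,\cdot)$ is $1$-Lipschitz, $\int\cH(w,\delta\cM w)\le\mathcal Y+o(1)\cG$.

Insert the value $w(\tau,\sigma)$ in the difference that defines $\cM w$. This gives $\cM w=\cM_0w-\varkappa\,\partial_\tau\Phi$, where $\varkappa=\int_\R k(t)n(t)t\dd t\asymp1/\delta$ and
\begin{align*}
 \cM_0w(X)&=\int_0^\infty\!\!\int_{\Sph}(\nu_+-\nu_-)\bigl(w(\tau,\omega)-w(\tau,\sigma)\bigr)\dd\sigma\dd t,\\
 \Phi(X)&=\frac1\varkappa\int_\Cyl Kn(t)\int_0^tw(\tau+t',\sigma)\dd t'\dd Y .
\end{align*}
By \eqref{eq:nu}, $0\le\nu_+-\nu_-\le Ct\nu_+$. So the kernel of $\delta\cM_0$ is nonnegative and has bounded mass. The function $\Phi$ is an average of $w$ against a probability measure. Note also that $\cH(y,y-y')\le4(\sqrt y-\sqrt{y'})^2$. Jensen's inequality, Lemma~\ref{lem:disp} and \eqref{eq:moment} now give
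\begin{equation}\label{eq:errors}
 \int_\Cyl\cH(w,\delta\cM_0w)+\int_\Cyl(f-\sqrt\Phi)^2\le C\delta\cQ .
\end{equation}

Next, $\cH(\Phi,x)\le4\cH(w,x)+4(f-\sqrt\Phi)^2$ for every $x$. This is clear if $w\le4\Phi$. Otherwise it follows from $\cH(\Phi,x)\le|x|\le\cH(w,x)+w$. Combining these estimates, we obtain
\begin{equation}\label{eq:Phi}
 \mathcal Y_1:=\int_\Cyl\cH(\Phi,\partial_\tau\Phi)\le C\mathcal Y+o(1)\cG .
\end{equation}

Fix $\omega$. Let $M$ and $\Delta\le M$ be the maximum and the oscillation of $\Phi(\cdot,\omega)$ on $[\tau,\tau+t]$. By \eqref{eq:HCS},
\[
 \bigl(\sqrt{\Phi(\tau+t,\omega)}-\sqrt{\Phi(\tau,\omega)}\bigr)^2\le\frac{\Delta^2}{M}
 \le(1+t)\int_\tau^{\tau+t}\cH(\Phi,\partial_\tau\Phi).
\]
Integrate over $\Cyl$ and use \eqref{eq:errors}. This gives
\[
 \mathcal T(t,0)\le Ct(1+t)\mathcal Y_1+C\delta\cQ .
\]
In $\mathcal R$, use this bound for $t>\delta$ and Lemma~\ref{lem:disp} for $t\le\delta$. The result is $\mathcal R\le C\mathcal Y_1+C\delta\log(1/\delta)\cQ$. By \eqref{eq:Phi} and \eqref{eq:GQ}, this proves \eqref{eq:RY}.

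\smallskip\noindent\emph{Step 4. Conclusion.}
By \eqref{eq:pair} and \eqref{eq:RY}, the right side of \eqref{eq:deficit} is at least
\[
 \bigl(\tfrac12-o(1)\bigr)\cG+(cL-C)\mathcal Y .
\]
The constants $c$ and $C$ depend only on $d$ and $p$, and the $o(1)$ term does not depend on $v$. So \eqref{eq:goal} holds for $L\ge C/c$ and all small $\delta$.\qed

\section{Further questions}\label{sec:questions}

We have not determined $\Sq$ exactly for an individual $q>p$. By Theorem~\ref{thm:return}, such a description cannot in general consist of one threshold on each side of zero. That construction needs $p>2$ and large $q$. It remains open whether $\Sq$ is an interval when $p\le2$, or when $q$ is close to $p$.

Theorem~\ref{thm:exact} gives an exact constant as $q\downarrow p$. We do not know whether $q\,a_{\mathrm{sh}}/\log q$ converges as $q\to\infty$, nor whether the sets $\Sq$ decrease with $q$. The numerical value of $\mathfrak m$ is also undetermined.

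\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BF} L. Brasco and G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem{CJTZ} J. Cao, Y. Jin, L. Tang and C. Zhu, \emph{Sharpness transitions for weighted Triebel--Lizorkin Hardy inequalities with $p<q$}, arXiv:2610.32671.

\bibitem{DK} B. Dyda and M. Kijaczko, \emph{Sharp weighted fractional Hardy inequalities}, Studia Math. (2024), arXiv:2210.06760.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{JT} Y. Jin and L. Tang, \emph{Sharp weighted fractional Hardy inequalities of Triebel--Lizorkin type on convex domains: The case $p\ge q$}, arXiv:2612.40228.

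\bibitem{Kij} M. Kijaczko, \emph{Best constants for Hardy inequalities in Triebel--Lizorkin spaces}, arXiv:2512.18688.

\bibitem{Stam} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, 1975.

\end{thebibliography}

\end{document}
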